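# Congruence preserving functions on trace monoids and free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free monoids on at least two letters are known to be affine complete. We determine the congruence preserving functions on every trace monoid with at least two generators, and we classify the affine complete trace monoids. It suffices to test the congruences given by finite groups. These results follow from a rigidity theorem: a congruence preserving function on a nonabelian free group is a polynomial or has at least exponential growth. Finally, with no growth assumption, the congruence preserving functions on a nonabelian free group are exactly the local polynomials.

## 1. Introduction

Let $M$ be a monoid (possibly a group), let $k\ge1$ and let $E\subseteq M^k$. A function $f:E\to M$ *preserves* a congruence $\sim$ of $M$ if $f(x)\sim f(y)$ whenever $x,y\in E$ and $x_i\sim y_i$ for all $i$. We call $f$

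* *congruence preserving* (CP) if it preserves every congruence;
* *weakly CP* if it preserves the kernel of every morphism from $M$ to a finite group.

A *polynomial* over a monoid is a product of constants and variables $X_1,\dots,X_k$. Over a group $F$ we also allow the $X_i^{-1}$, so the polynomials form the free product $F[X]=F*\langle X_1,\dots,X_k\rangle$. A monoid or group is *affine complete* if every CP function $M^k\to M$, for every $k$, is given by a polynomial.

### Previous results

Cégielski, Grigorieff and Guessarian [CGG] proved that the free monoid $\Sigma^*$ is affine complete if $|\Sigma|\ge3$. Their proof uses only kernels of endomorphisms.

The best result known to me is due to Arnold, Cégielski and Guessarian [ACG] (see also [CG, §3.2]). They proved that $\Sigma^*$ is affine complete if $|\Sigma|\geq 2$, and that so is $\mathbb N^p$ if $p\ge2$. They also observed that kernels of endomorphisms do not suffice for two letters. The monoid $\mathbb N$ is not affine complete.

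### New results

Let $\Gamma$ be a simple graph on a vertex set $\Sigma$, finite or infinite. The *trace monoid*, or free partially commutative monoid, with dependence graph $\Gamma$ is
$$M(\Gamma)=\langle\,\Sigma\mid ab=ba\text{ whenever $a,b$ are not adjacent}\,\rangle .$$
Complete graphs give free monoids, and edgeless graphs give free commutative monoids. For a connected component $\gamma$ of $\Gamma$, let $\pi_\gamma:M(\Gamma)\to M(\gamma)$ erase the letters outside $\gamma$.

**Theorem A.** *Let $M=M(\Gamma)$ with $|\Sigma|\ge2$. For $f:M^k\to M$ the following are equivalent.*

1. *$f$ is weakly CP.*
2. *$f$ is CP.*
3. *$f$ is a polynomial function of each variable when the others are fixed.*
4. *There are $d_1,\dots,d_k\in\mathbb N$ such that, for every component $\gamma$, some polynomial $p_\gamma$ over $M(\gamma)$ with exactly $d_i$ occurrences of each $X_i$ satisfies $\pi_\gamma f(x)=p_\gamma(\pi_\gamma x)$ for all $x$.*

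*Moreover, $M$ is affine complete if and only if at most one component of $\Gamma$ has more than one vertex.*

The affine completeness theorems quoted above are the cases of complete and edgeless graphs. Even for $\{a,b\}^*$, Theorem A strengthens [ACG], since only finite groups are tested. (For free monoids on three or more letters, this refinement also follows from [CGG].) Theorem A also shows that arity matters: on $\{a,b\}^*\times\{c,d\}^*$, all unary CP functions are polynomial, but some binary ones are not.

From now on, $F$ is the free group on $\Sigma$, and $a,b\in\Sigma$ are distinct letters. We write $|g|$ for reduced length and $\|x\|=\max_i|x_i|$.

**Theorem B.**

1. *Let $(\{a,b\}^+)^k\subseteq E\subseteq F^k$ and let $f:E\to F$ be weakly CP. Suppose that, for some constant $C$,*
$$|f(x)|\le C\cdot 2^{10^{-7}\|x\|}\qquad\text{for all }x\in(\{a,b\}^+)^k .$$
*Then $f$ is given on $E$ by a unique element of $F[X]$.*
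2. *If $\Sigma$ is finite, there are a constant $C$ and continuum many non-polynomial CP functions $f:F\to F$ with $|f(x)|\le C^{|x|}$ for all $x$.*

So the growth hypothesis is optimal up to the base of the exponential, which I have not tried to optimize.

**Theorem C.** *For $f:F^k\to F$ the following are equivalent.*

1. *$f$ is weakly CP.*
2. *$f$ is CP.*
3. *On every finite subset of $F^k$, $f$ agrees with a polynomial.*

Thus nonabelian free groups of finite rank are locally affine complete, but not affine complete. To my knowledge, Theorems A, B and C are new apart from the special cases mentioned.

**Borrowed ideas.** Lemma 5 is the length argument of [CGG]. Reading a polynomial off the value of $f$ at a long word is the strategy of [ACG]; we replace their string rewriting by small cancellation theory and a counting argument across scales. Lemma 2 is the usual union bound from Gromov's theory of random groups. The iterated commutators in §§5–6 are a standard device, as in [KT]. Our use of the Cohen–Lyndon theorem is related to the description of intersections of normal subgroups in [LW].

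## 2. Separated words

Elements of free groups are identified with reduced words. A word is *positive* if it contains no inverse letter. A *factor* is a contiguous subword. A factor of a *cyclic word* $r$ is a factor of a cyclic permutation of $r$.

Let $r_1,\dots,r_n$ be nontrivial cyclically reduced words with normal closure $R$ in $F$, and let $\lambda\le1/6$. Suppose that

$(*_\lambda)$ every word occurring at two different positions in the cyclic words $r_1,r_1^{-1},\dots,r_n,r_n^{-1}$ has length less than $\lambda\min_i|r_i|$.

Then the condition $C'(\lambda)$ holds, no $r_i$ is a proper power, and no $r_i$ is conjugate to $r_j^{\pm1}$ with $j\ne i$. We use three published results.

* **(S1)** Every nontrivial element of $R$ has, for some $i$, a factor of length greater than $(1-3\lambda)|r_i|$ in common with the cyclic word $r_i$ or $r_i^{-1}$. This is Greendlinger's lemma [LS, Ch. V, Theorem 4.4].
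* **(S2)** $F/R$ is residually finite (Wise [W] and Agol [A]). For infinite $\Sigma$, this follows by retracting onto finitely many letters.
* **(S3)** If $\Sigma$ is finite, there are transversals $T_1,\dots,T_n$ of $R$ in $F$ such that the elements $hr_ih^{-1}$, for $1\le i\le n$ and $h\in T_i$, form a free basis of $R$ (Cohen and Lyndon [CL]; see also [AD]).

The deep result (S2) is used only to weaken the hypothesis "CP" to "weakly CP".

A family $t_1,\dots,t_n$ of reduced words is **$\ell$-separated** if no word of length $\ell$ has two different occurrences in the list $t_1,t_1^{-1},\dots,t_n,t_n^{-1}$.

**Lemma 1.** *Let $t_1,\dots,t_n$ be $\ell$-separated with $|t_i|\ge100\ell$, and let $y_1,\dots,y_n\in F$ satisfy $|y_i|\le\ell$. Let $r_i$ be the cyclic reduction of $t_iy_i$, and let $R$ be the normal closure of the $r_i$. Then $(*_{1/19})$ holds. Consequently:*

* *every weakly CP function preserves congruence modulo $R$;*
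* *every nontrivial element of $R$ has a factor of length greater than $80\ell$ in common with some cyclic word $r_i^{\pm1}$.*

*Proof.* At most $\ell$ letters of $t_i$ cancel against $y_i$. If $y_i$ disappears, the two ends of the remainder may cancel each other. By separation, each end then loses fewer than $\ell$ further letters. So, as a cyclic word, $r_i=t_i^\circ z_i$, where $t_i^\circ$ is a factor of $t_i$ of length at least $97\ell$, and $|z_i|\le\ell$.

Suppose that a word of length $5\ell$ occurs at two different positions. Each occurrence meets the relevant $z_i^{\pm1}$ (a single cut point, if $z_i$ is empty) in at most one interval. Cutting out both intervals leaves at most three factors, of total length at least $3\ell$. One of them has length at least $\ell$, contradicting separation.

Since $5/97<1/19$, condition $(*_{1/19})$ holds. The consequences follow from (S2), (S1) and $\frac{16}{19}\cdot97>80$. ∎

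**Lemma 2.** *Let $A\ne B$ be words of the same length $\Lambda$ such that $AA,AB,BA,BB$ are reduced as written. Let $n_1,\dots,n_m$ be positive multiples of $\Lambda$ whose sum $n$ satisfies $n^2\le2^{\ell/\Lambda-2}$. Then $\{A,B\}^+$ contains an $\ell$-separated family with lengths $n_1,\dots,n_m$.*

*Proof.* Choose each block to be $A$ or $B$, uniformly and independently, and list the $m$ words in order. A *window* is an interval of $\ell$ positions within one word. A nonempty reduced word is not its own inverse. So separation can fail only if some window $I$ and some later window $J$ carry equal or mutually inverse words. This gives fewer than $n^2$ events. In the inverse case, $I$ and $J$ must be disjoint, because their overlap would be its own inverse.

Each event therefore prescribes every letter in $J$ in terms of an earlier letter. Consider a block contained in $J$. Given all preceding blocks, at most one of $A,B$ is compatible with the event, as one sees at the first position where $A$ and $B$ differ. There are at least $\ell/\Lambda-2$ such blocks. So each event has probability at most $2^{2-\ell/\Lambda}$, and with positive probability none occurs. ∎

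Let $x=(x_1,\dots,x_k)$ be $\ell$-separated, for a specified $\ell$. A word **avoids** $x$ if it has no factor of length $\ell$ in common with any $x_i^{\pm1}$. We regard $F[X]$ as the free group on $\Sigma\cup\{X_1,\dots,X_k\}$ and write its reduced words as
$$w=c_0X_{i_1}^{e_1}c_1\cdots X_{i_d}^{e_d}c_d,\qquad c_h\in F,\quad e_h=\pm1. \tag{1}$$

**Lemma 3.** *Let $x$ be $\ell$-separated with all $|x_i|\ge5\ell$, and let $w$ avoid $x$. When $c_0x_{i_1}^{e_1}c_1\cdots x_{i_d}^{e_d}c_d$ is reduced, each copy $x_{i_h}^{e_h}$ loses fewer than $2\ell$ letters at each end. In particular, $w\ne1$ implies $w(x)\ne1$.*

*Proof.* It suffices to prove the bound at each constant separately, since the surviving middles of the copies then keep the cancellations apart. By avoidance, a copy cancels fewer than $\ell$ letters against a neighbouring constant.

Further cancellation can occur only if a constant $c_h$ between two copies $y$ and $z$ disappears. In that case
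$$y=y'\alpha,\qquad c_h=\alpha^{-1}\beta^{-1},\qquad z=\beta z',\qquad |\alpha|,|\beta|<\ell .$$
Suppose that $y'$ and $z'^{-1}$ have a common suffix of length $\ell$. By separation, its occurrences in $y=y'\alpha$ and in $z^{-1}=z'^{-1}\beta^{-1}$ are the same occurrence. Hence $i_h=i_{h+1}$, $e_h=-e_{h+1}$ and $\alpha=\beta^{-1}$. Then $c_h=1$ and (1) is not reduced, a contradiction. So each copy loses fewer than $\ell$ further letters. ∎

## 3. Proof of Theorem B(1)

Call $w\in F[X]$ **$t$-minimal**, for $t\in F^k$, if no shorter element of $F[X]$ has the same value at $t$. The next lemma turns a congruence into an equality.

**Lemma 4.** *Let $L\ge100\ell$. Let $x$ be an $\ell$-separated $k$-tuple of positive words of length $100\ell$, and $t$ an $L$-separated $k$-tuple of positive words of length $100L$. Let $w$ be $t$-minimal and let $g\in F$. Assume that $w,t_1,\dots,t_k$ avoid $x$, and that $g$ avoids $t$.*

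*If $w(x)\equiv g$ modulo the normal closure of $t_1x_1^{-1},\dots,t_kx_k^{-1}$, then $w(x)=g$.*

*Proof.* Write $x_i=u_im_iv_i$ with $|u_i|=49\ell$ and $|m_i|=\ell$. The longest common prefix and suffix of $t_i$ and $x_i$ are shorter than $\ell$. Removing them leaves words $t_i^\circ$ and $x_i^\circ$, and the cyclic reduction of $t_ix_i^{-1}$ is
$$r_i=t_i^\circ(x_i^\circ)^{-1}.$$
As a cyclic word, this equals $\tau_im_i^{-1}$, where $\tau_i$ is the reduced form of $u_i^{-1}t_iv_i^{-1}$. We claim:

(†) the displayed $m_i^{-1}$ is the only occurrence of any $m_j^{\pm1}$ in the cyclic word $r_i$.

Indeed, a positive word $m_j$ would have to occur within $t_i^\circ$, which avoids $x$. A word $m_j^{-1}$ must occur within $(x_i^\circ)^{-1}$, where separation applies.

Suppose $w(x)\ne g$. By Lemma 1, with $L$ in place of $\ell$, the reduced word $w(x)g^{-1}$ shares a factor of length greater than $80L$ with a cyclic word $r_i^{\pm1}$. This reduced word is a prefix of $w(x)$ followed by a suffix of $g^{-1}$. Every factor of length $3L$ of the cyclic word contains a factor of length $L$ of $t_i^{\pm1}$, so it cannot occur in $g^{-1}$.

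Hence $w(x)$ shares a factor $s$ with the cyclic word $r_i^{\pm1}$, where $|s|>77L$. We no longer need $g$. Replacing $w$ by $w^{-1}$ if necessary, we may assume that the sign is $+$.

Write $w$ as in (1). By Lemma 3, the middle part $m_{i_h}^{e_h}$ of each copy survives in $w(x)$. Call it the $h$-th *mark*. We contradict $t$-minimality in each of two cases.

*Case 1: $s$ contains no whole mark.* Then $s$ is a factor of the reduced form of some $yc_hz$, where $y,z$ are parts of the neighbouring copies (empty if there is no such copy). In particular $|y|,|z|\le L$.

Deleting $L$ letters from each end of $s$ leaves a factor of $c_h$. It avoids $x$, so it does not contain all of $(x_i^\circ)^{-1}$. Deleting $L$ more letters from each end therefore leaves a common factor $s'$ of $c_h$ and $t_i$, with $|s'|>73L$.

Write $t_i=ps'q$, and replace $s'$ in $w$ by $p^{-1}X_iq^{-1}$. This preserves the value at $t$. It shortens $w$, since $|p|+|q|<27L$.

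*Case 2: $s$ contains a whole mark, say the $h$-th.* By (†), it contains no other whole mark, $X_{i_h}^{e_h}=X_i^{-1}$, and
$$s=s_1m_i^{-1}s_2,$$
where $s_1$ is a suffix and $s_2$ a prefix of $\tau_i$. Thus $s_2$ is a common prefix of the reduced forms of
$$u_i^{-1}t_iv_i^{-1}\qquad\text{and}\qquad u_i^{-1}c_hz,$$
where $z$ is a prefix of the next copy (empty if $h=d$).

The length of the longest common prefix of two group elements changes by at most one if both are multiplied on the left by the same letter, or if one is multiplied on the right by a letter. Hence $t_i$ and $c_h$ have a common prefix $p$ with
$$|p|\ge|s_2|-|u_i|-|v_i|-|z|\ge|s_2|-2L .$$
Symmetrically, $t_i$ and $c_{h-1}$ have a common suffix $q$ with $|q|\ge|s_1|-2L$. So $|p|+|q|>72L$.

Shortening $p$ and $q$ if they overlap in $t_i$, we obtain $t_i=ps'q$ with $|s'|<28L$. The factor $qX_i^{-1}p$ of $w$ has value $s'^{-1}$ at $t$. Replacing it by $s'^{-1}$ shortens $w$. ∎

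**Proof of Theorem B(1).** Put $\ell_j=100^j$. For large $j$, Lemma 2 with $A=a$ and $B=b$ gives a set $\mathcal X_j$ of $2^{\ell_j/4}$ tuples in $(\{a,b\}^+)^k$ whose components all have length $100\ell_j$ and together form an $\ell_j$-separated family. A word of length $\ell_j$ occurs, up to inversion, in at most one of these tuples. Therefore
$$\text{a word of length $n$ avoids all but at most $n$ members of }\mathcal X_j. \tag{2}$$
Together with Lemma 3, this proves uniqueness.

For each $t$ in one of the sets $\mathcal X_j$, choose a $t$-minimal $w_t$ with $w_t(t)=f(t)$. The constant $f(t)$ is a candidate, so $|w_t|\le|f(t)|$. If $t\in\mathcal X_j\cup\mathcal X_{j+1}\cup\mathcal X_{j+2}$, then $\|t\|\le10^6\ell_j$, and so
$$|w_t|\le|f(t)|\le K_j:=C\,2^{\ell_j/10}.$$

*Step 1: most $w_t$ agree with $f$ at most points of the two preceding scales.* Fix $j'\in\{j+1,j+2\}$ and choose $(x,t)\in\mathcal X_j\times\mathcal X_{j'}$ uniformly at random. By Lemma 1,
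$$f(x)\equiv f(t)=w_t(t)\equiv w_t(x)$$
modulo the normal closure of the $t_ix_i^{-1}$. By (2), the avoidance hypotheses of Lemma 4 for $w=w_t$ and $g=f(x)$ fail with probability at most
$$\frac{K_j+10^6k\ell_j}{|\mathcal X_j|}+\frac{K_j}{|\mathcal X_{j'}|}.$$
This tends to $0$ as $j\to\infty$. So $w_t(x)=f(x)$ with probability tending to $1$.

By Markov's inequality, for every large $j$ there is $t^j\in\mathcal X_j$ such that $w_j:=w_{t^j}$ agrees with $f$ on at least three quarters of $\mathcal X_{j-1}$ and on at least three quarters of $\mathcal X_{j-2}$.

*Step 2: the sequence $w_j$ stabilizes.* The word $w_{j+1}w_{j+2}^{-1}$ takes the value $1$ on at least half of $\mathcal X_j$. Its length is at most $2K_j$, which is less than $|\mathcal X_j|/2$ for large $j$. By (2), it avoids a tuple at which it takes the value $1$. Lemma 3 gives $w_{j+1}=w_{j+2}$. Hence there is one polynomial $w$ with $w(t^j)=f(t^j)$ for all large $j$.

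*Step 3: $f=w$ on $E$.* Let $y\in E$. Take $j$ large enough that Step 2 applies and that $\ell_j$ exceeds both $\|y\|$ and $|f(y)w(y)^{-1}|$. Let $R$ be the normal closure of the $t_i^jy_i^{-1}$. By Lemma 1,
$$f(y)\equiv f(t^j)=w(t^j)\equiv w(y)\pmod R,$$
and nontrivial elements of $R$ are longer than $80\ell_j$. Therefore $f(y)=w(y)$. ∎

## 4. Proof of Theorem A

Write $|u|_c$ for the number of occurrences of the letter $c$ in $u\in M(\Gamma)$, and put $\mathbf 1=(1,\dots,1)$. In this section $a,b,c$ denote arbitrary letters.

**Lemma 5.** *Let $|\Sigma|\ge2$ and let $f:M(\Gamma)^k\to M(\Gamma)$ be weakly CP. There are $d_1,\dots,d_k\in\mathbb N$ such that*
$$|f(x)|_c=|f(\mathbf 1)|_c+\sum_id_i|x_i|_c\qquad\text{for all $x$ and all }c\in\Sigma .$$

*Proof.* Let $a\neq b$. Reducing modulo all positive integers shows that $f$ preserves the kernels of $|\cdot|_a$, $|\cdot|_b$ and $|\cdot|_a+|\cdot|_b$. So it induces three functions $\lambda_a,\lambda_b,\lambda_{ab}:\mathbb N^k\to\mathbb N$.

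Evaluating at $x_i=a^{p_i}b^{q_i}$ gives $\lambda_{ab}(p+q)=\lambda_a(p)+\lambda_b(q)$. Hence, for the $i$-th unit vector $e_i$,
$$\lambda_a(p+e_i)-\lambda_a(p)=\lambda_b(e_i)-\lambda_b(0).$$
This holds for all distinct $a,b$. So all the functions $\lambda_c$ are affine, with the same integer slopes $d_i$. The slopes are nonnegative because $\lambda_c\ge0$. ∎

**Proposition 6.** *If $|\Sigma|\ge2$, every weakly CP function $f:(\Sigma^*)^k\to\Sigma^*$ is given by a unique word over $\Sigma\cup\{X_1,\dots,X_k\}$.*

*Proof.* Viewed as a function into $F$, $f$ is weakly CP. It has linear growth by Lemma 5. By Theorem B(1), it is given by a unique $w\in F[X]$, which we write as in (1). We must show that $w$ is positive.

Evaluate $w$ at a tuple in $\mathcal X_j$, with $j$ large. The value is positive, so Lemma 3 shows that all $e_h=1$.

Now fix $h$, and choose letters $y,z\in\Sigma$ such that $yc_hz$ is reduced as written. The polynomial $\tilde w=w(zX_1y,\dots,zX_ky)$ also takes positive values at positive tuples. Its $h$-th constant is $yc_hz$, with $y$ omitted if $h=0$ and $z$ omitted if $h=d$.

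Evaluate $\tilde w$ at a tuple in $\mathcal X_j$, with $j$ large. No cancellation starts at the $h$-th constant, and by Lemma 3 no other cancellation reaches it. So $c_h$ is a factor of a positive word. ∎

For an edge $ab$ of $\Gamma$, let $\pi_{ab}:M\to\{a,b\}^*$ erase all other letters. We use the standard projection lemma [CP]: *an element of a trace monoid is determined by its letter counts and its images under the $\pi_{ab}$.*

**(1) ⇒ (4).** Take $d_1,\dots,d_k$ from Lemma 5. For a one-vertex component $\{c\}$, that lemma gives the polynomial $c^{|f(\mathbf 1)|_c}X_1^{d_1}\cdots X_k^{d_k}$. It remains to treat the larger components.

Let $\varphi$ be a morphism from $M$ onto a free monoid on two letters. Free groups are residually finite, so $f$ preserves $\ker\varphi$. The function induced on the free monoid is weakly CP. By Proposition 6, there is a unique word $p_\varphi$ with
$$\varphi f(x)=p_\varphi(\varphi x)\qquad\text{for all }x.$$
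Write $p_{ab}$ for this word when $\varphi=\pi_{ab}$. For a word $p$, let $p|_b$ be obtained by erasing all letters except $b$ and the variables.

*Claim. If $ab$ and $bc$ are distinct edges, then $p_{ab}|_b=p_{bc}|_b$.*

Define $\varphi:M\to\{a,b\}^*$ by $a\mapsto a$, $c\mapsto a$, $b\mapsto b$, erasing all other letters. This respects the defining relations, because $ab$ and $bc$ are edges. Put $q=p_\varphi$ and $e=|f(\mathbf 1)|_c$. Choose $n>e+|p_{ab}|+|q|$, and set $x_i=ba^{in}b$.

By Lemma 5, $f(x)$ contains exactly $e$ letters $c$. So $q(x)=\varphi f(x)$ is obtained from $p_{ab}(x)=\pi_{ab}f(x)$ by inserting $e$ letters $a$.

In both words, replace each maximal run $a^s$ by $a^{\lfloor s/n\rfloor}$. The results are equal, because every run in $p_{ab}(x)$, possibly empty, has length either a multiple of $n$ or at most $|p_{ab}|$. These results are the images of $q|_b$ and $p_{ab}|_b$ under the substitution $b\mapsto b$, $X_i\mapsto ba^ib$. That substitution is injective, so $q|_b=p_{ab}|_b$.

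Exchanging the roles of $a$ and $c$ only renames a letter in the target of $\varphi$. So also $q|_b=p_{bc}|_b$, which proves the claim.

Let $\gamma$ be a component with at least two vertices. By the claim and connectedness, the words $p_{ab}$, for $ab$ an edge of $\gamma$, all have the same sequence of variables:
$$p_{ab}=c_0^{ab}X_{i_1}c_1^{ab}\cdots X_{i_d}c_d^{ab}.$$
The claim also shows that $n_{b,h}=|c_h^{ab}|_b$ does not depend on the edge $ab$ at $b$.

Choose a word $z$ representing $\pi_\gamma f(\mathbf 1)$. Then $\pi_{ab}(z)=c_0^{ab}\cdots c_d^{ab}$ for each edge $ab$ of $\gamma$. For each letter $b$, give its first $n_{b,0}$ occurrences in $z$ the colour $0$, the next $n_{b,1}$ occurrences the colour $1$, and so on. Let $c_h$ be the subsequence of $z$ of colour $h$. Then $\pi_{ab}(c_h)=c_h^{ab}$ for every edge $ab$ of $\gamma$.

Put $p_\gamma=c_0X_{i_1}c_1\cdots X_{i_d}c_d$. The elements $p_\gamma(\pi_\gamma x)$ and $\pi_\gamma f(x)$ have the same image under every $\pi_{ab}$. Every vertex of $\gamma$ lies on an edge, so they are equal by the projection lemma. By Lemma 5, $X_i$ occurs $d_i$ times in $p_\gamma$.

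**(4) ⇒ (3).** The monoid $M$ is the restricted direct product of the $M(\gamma)$. Fix all arguments but the $i$-th, obtaining a unary function $g$. Each $p_\gamma$ becomes $c_{\gamma,0}Xc_{\gamma,1}\cdots Xc_{\gamma,d_i}$.

The product of these constants is $\pi_\gamma g(1)$, so they are all trivial for all but finitely many $\gamma$. Thus $c_h=\prod_\gamma c_{\gamma,h}$ belongs to $M$, and $g$ is given by $c_0Xc_1\cdots Xc_{d_i}$.

**(3) ⇒ (2)** follows by changing one argument at a time, and **(2) ⇒ (1)** is trivial.

**The classification.** Suppose that all components, except possibly one component $\gamma$, are single vertices. Then the letters outside $\gamma$ are central. By (4), a CP function $f$ is given by $p_\gamma$ multiplied by the constant $\prod_{\delta\ne\gamma}\pi_\delta f(\mathbf 1)$. So $M$ is affine complete.

Conversely, suppose that two distinct components $\gamma,\gamma'$ contain edges. Define $f:M^2\to M$ by
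$$\pi_\gamma f(x,y)=\pi_\gamma(yx),\qquad \pi_\delta f(x,y)=\pi_\delta(xy)\quad(\delta\ne\gamma).$$
It satisfies (4), so it is CP. Since $|f(x,y)|=|x|+|y|$, the only polynomials that could give $f$ are $X_1X_2$ and $X_2X_1$. The first fails on $M(\gamma)$ and the second on $M(\gamma')$, since neither monoid is commutative. ∎

## 5. Proof of Theorem C

Clearly (3) ⇒ (2) ⇒ (1). We prove (1) ⇒ (2) ⇒ (3) for finite $\Sigma$.

This also gives (1) ⇒ (3) for infinite $\Sigma$. Given a finite $S\subseteq F^k$, choose a finite subalphabet containing $a,b$ and all letters occurring in $S$ and $f(S)$. Let $\rho$ be the retraction onto the subgroup $F_0$ it generates. Then $\rho\circ f$ is weakly CP on $F_0^k$ and agrees with $f$ on $S$.

We use the following fact, in both $F$ and $F[X]$:

(‡) if $u,v\ne1$, then $[u,cvc^{-1}]\ne1$ for some $c\in\{1,a,b\}$.

Indeed, the centralizer of $u$ is cyclic and malnormal. If it contained $v$, $ava^{-1}$ and $bvb^{-1}$, it would contain both $a$ and $b$. In particular, (‡) shows that finitely many nontrivial normal subgroups of $F$ have nontrivial intersection.

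**Lemma 7.** *Let $N$ be a nontrivial normal subgroup of $F$, and let $n\ge1$. For every large $\ell$, $N$ contains an $\ell$-separated family of $n$ words, each of length at least $100\ell$.*

*Proof.* Take $z\in N\setminus\{1\}$ and $c\in\{a^{\pm1},b^{\pm1}\}$ such that $czc^{-1}$ is reduced as written. Conjugating further by $a$, or by $ab$ if $c=a^{-1}$, gives $\alpha\in N$ with reduced form $a\cdots a^{-1}$. Put $\beta=b\alpha b^{-1}$. Apply Lemma 2 to $A=\alpha\beta$ and $B=\alpha\beta^{-1}$, with all $n$ lengths equal to $100\ell|A|$. ∎

**(1) ⇒ (2).** Let $N\ne1$ be normal and let $x_i\equiv y_i\pmod N$ for all $i$. Take $s_1,\dots,s_k\in N$ from Lemma 7, with $\ell\ge\max_i|x_iy_i^{-1}|$, and put $t_i=s_ix_i$.

Lemma 1 applies to the family $t_ix_i^{-1}=s_i$, and also to the family $t_iy_i^{-1}=s_i(x_iy_i^{-1})$. Both families lie in $N$. Hence $f(x)\equiv f(t)\equiv f(y)\pmod N$.

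**(2) ⇒ (3).** We show by induction on $m$ that $f$ agrees with a polynomial on every set of at most $m$ points. For $m=1$, use a constant. Now let $m\ge2$ and let $x^1,\dots,x^m\in F^k$ be distinct.

*Step 1: it suffices to interpolate modulo a certain nontrivial normal subgroup.* Put
$$N_j=\{w(x^j):w\in F[X],\ w(x^h)=1\text{ for all }h\ne j\}.$$
This is a normal subgroup of $F$. For each $h\ne j$, some polynomial $X_i(x_i^h)^{-1}$ is trivial at $x^h$ and nontrivial at $x^j$. Combine these polynomials by successive commutators $[w,cw'c^{-1}]$, using (‡) to keep the value at $x^j$ nontrivial. This shows that $N_j\ne1$. Hence $N=\bigcap_jN_j\ne1$.

Suppose that a polynomial $q$ satisfies $q(x^j)\equiv f(x^j)\pmod N$ for all $j$. Choose $w_j$ with value $f(x^j)q(x^j)^{-1}$ at $x^j$ and value $1$ at the other points. Then $w_1\cdots w_mq$ agrees with $f$ at all $m$ points. So it suffices to find such a $q$.

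*Step 2: move the points within their classes modulo $N$.* Apply Lemma 7 with $\ell$ larger than all $|x_i^j(x_i^1)^{-1}|$. It gives an $\ell$-separated family $s_{j,i}\in N$, for $2\le j\le m$ and $1\le i\le k$. Put
$$t^1=x^1,\qquad t_i^j=s_{j,i}x_i^j,\qquad r_{j,i}=t_i^j(x_i^1)^{-1}\qquad(j\ge2).$$
Let $R_j$ be the normal closure of $r_{j,1},\dots,r_{j,k}$, and let $R=R_2\cdots R_m$.

By Lemma 1 and (S3), there are transversals $T_{j,i}$ of $R$ in $F$ such that the elements $hr_{j,i}h^{-1}$, with $h\in T_{j,i}$, form a basis of $R$. (Passing from a cyclic reduction to its conjugate $r_{j,i}$ only translates the transversal.)

*Step 3: interpolate at the new points.* By induction, some polynomial $p$ agrees with $f$ at $t^2,\dots,t^m$. For $j\ge2$ we have $t^1\equiv t^j\pmod{R_j}$. As $f$ and $p$ are CP,
$$g:=f(t^1)p(t^1)^{-1}\in R_2\cap\dots\cap R_m .$$
Define a homomorphism $\sigma:R\to F[X]$ on the basis by
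$$\sigma(hr_{j,i}h^{-1})=h\,t_i^jX_i^{-1}\,h^{-1}.$$
Then $\sigma(u)(t^1)=u$ for every $u\in R$, since this holds on the basis.

Fix $j\ge2$. The kernel of the homomorphism $u\mapsto\sigma(u)(t^j)$ is normal in $R$. It contains $hr_{j,i}h^{-1}$ for every $i$ and every $h\in T_{j,i}$. Since $F=RT_{j,i}$, it contains every $F$-conjugate of $r_{j,i}$. So it contains $R_j$, and $\sigma(g)(t^j)=1$.

Therefore $q=\sigma(g)\,p$ agrees with $f$ at $t^1,\dots,t^m$. Finally,
$$q(x^j)\equiv q(t^j)=f(t^j)\equiv f(x^j)\pmod N$$
for all $j$, as required in Step 1. ∎

## 6. Proof of Theorem B(2)

Let $\Sigma$ be finite, let $k=1$, and let $B_n$ be the ball of radius $n$ in $F$. List the words $Xg^{-1}$, for $g\in B_n$, with repetitions so that the list has $2^h<2|B_n|$ entries.

Group the entries in pairs, and replace each pair $u,v$ by a nontrivial commutator $[u,cvc^{-1}]$ given by (‡). Repeat until one word $w_n$ remains. Each round increases the maximal length from $L$ to at most $4L+4$. Therefore
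$$w_n\ne1,\qquad w_n(g)=1\ \text{ for all }g\in B_n,\qquad |w_n|\le4|B_n|^2(n+3).$$

By Lemmas 2 and 3, $w_n$ takes a nontrivial value somewhere. So we can choose $n_1<n_2<\cdots$ and $g_i\in B_{n_{i+1}}$ with $w_{n_i}(g_i)\ne1$. For a set $I$ of positive integers, define
$$f_I(x)=\prod_{i\in I}w_{n_i}(x),$$
with the factors in increasing order of $i$.

Only the factors with $n_i<|x|$ can be nontrivial. Thus $f_I$ is well defined and agrees with a polynomial on every ball, so it is CP. Also,
$$|f_I(x)|\le|x|\sum_{n<|x|}|w_n|\le C^{|x|}$$
for a constant $C$ depending only on $|\Sigma|$.

If $i$ is the least element of the symmetric difference of $I$ and $I'$, then $f_I(g_i)\ne f_{I'}(g_i)$. So there are continuum many distinct functions $f_I$, while there are only countably many polynomials. ∎
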